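\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{llwthm}{Theorem LLW}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hs}{\mathcal{H}^{s}}

\begin{document}
\title{Well approximable points of missing digit sets:\\ a short proof of a theorem of Li, Velani and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{135mm}
{\footnotesize {\bf Abstract.} Let $C(b,D)$ be the missing digit set with base $b$ and digit set $D$, and let $W_t(\psi)$ be the set of numbers that are $\psi$-well approximable by the fractions $p/t^n$. For $b$ and $t$ with the same prime divisors, and under conditions on $D$ and $\psi$, Li, Velani and Wang found the sharp criterion for $W_t(\psi)\cap C(b,D)$ to have Hausdorff measure zero. We give a short, self-contained proof of their theorem. The idea is to multiply a rational point of $C(b,D)$ repeatedly by $b$ and to stop one step before it becomes an integer. The same argument gives the theorem under a weaker condition on $D$.}
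\end{minipage}
\end{center}

\begin{center}
{\footnotesize {\bf Key words:} missing digit sets, Diophantine approximation, Hausdorff measure}
\end{center}

\section{Introduction}

\subsection{Background and motivation}

How well can the points of the middle-third Cantor set be approximated by rationals? Mahler \cite{M} asked this in 1984. For rationals whose denominators are powers of three, Levesley, Salp and Velani \cite{LSV} answered with a zero-full law for Hausdorff measure. This note concerns the version of their problem in which the Cantor set and the denominators have different bases.

Fix integers $b\ge3$ and $t\ge2$, and a set $D\subseteq\{0,\dots,b-1\}$ with $2\le\#D\le b-1$. The missing digit set
\[
C=C(b,D):=\Big\{\sum_{i\ge1}d_ib^{-i}: d_i\in D\Big\}
\]
has Hausdorff dimension $\gamma:=\log\#D/\log b$. For $\psi:\N\to(0,\infty)$, put
\[
W_t(\psi):=\big\{x\in[0,1]:\dist(x,t^{-n}\Z)<\psi(n)\text{ for infinitely many }n\in\N\big\}.
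\]
The problem is to find the $s$-dimensional Hausdorff measure $\Hs(W_t(\psi)\cap C)$.

We are interested in the case where $b$ and $t$ have the same prime divisors. (For recent work on other pairs, such as $b=3$ and $t=2$, see \cite{CY,DLWW}.) Writing $v_q$ for the $q$-adic valuation and letting $q$ run over these primes, set
\[
\alpha_1:=\min_q\frac{v_q(t)}{v_q(b)},\qquad \alpha_2:=\max_q\frac{v_q(t)}{v_q(b)}.
\]
The following is a special case of a result of Li, Li and Wu \cite[Theorem 1.6]{LLW}.

\begin{llwthm}
Let $b$ and $t$ have the same prime divisors, let $D$ contain $0$ or $b-1$, and let $s\ge0$. Then
\[
\Hs(W_t(\psi)\cap C)=
\begin{cases}
0&\text{if }\ \sum_n\psi(n)^sb^{\alpha_2\gamma n}<\infty,\\[1ex]
\Hs(C)&\text{if }\ \sum_n\psi(n)^sb^{\alpha_1\gamma n}=\infty.
\end{cases}
\]
\end{llwthm}

If $b$ and $t$ are multiplicatively independent, then $\alpha_1<\log t/\log b<\alpha_2$, so the two series differ. Li, Velani and Wang \cite{LVW} showed that, for suitable $D$ and $\psi$, the second series alone determines the measure. In this way they disproved the conjecture of \cite{LLW} that the dimension of $W_t(\psi)\cap C$ is the product of the dimensions of the two sets. Our purpose is to give a simpler proof of their theorem.

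\subsection{Main results}

Factor $b=b_*c$, where $b_*$ is the product of $q^{v_q(b)}$ over those primes $q\mid b$ for which $v_q(t)=\alpha_1v_q(b)$. The condition imposed on the digits in \cite{LVW} is
\begin{equation}\label{old}
jb_*\notin D\quad\text{and}\quad jb_*-1\notin D\qquad(1\le j\le c-1).
\end{equation}
We shall need only that
\begin{equation}\label{new}
j/c\notin C\qquad(1\le j\le c-1).
\end{equation}
Condition \eqref{old} implies \eqref{new}, because the two base $b$ expansions of $j/c=jb_*/b$ begin with the digits $jb_*$ and $jb_*-1$. The next statement therefore contains the main theorem of Li, Velani and Wang \cite[Theorem 1.1]{LVW}.

\begin{theorem}\label{main}
Let $b$ and $t$ have the same prime divisors, and assume that
\begin{equation}\label{small}
\psi(n)\le b^{-\lceil\alpha_2n\rceil-1}\quad\text{for all large }n.
\end{equation}
\begin{itemize}
\item[(i)] If neither $0$ nor $b-1$ belongs to $D$, then $W_t(\psi)\cap C=\emptyset$.
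\item[(ii)] Assume \eqref{new}. Then, for every $s\ge0$,
\[
\sum_{n=1}^\infty\psi(n)^sb^{\alpha_1\gamma n}<\infty\quad\Longrightarrow\quad\Hs(W_t(\psi)\cap C)=0.
\]
Moreover, $W_t(\psi)\cap C=W_{b^{\alpha_1}}(\psi)\cap C$ whenever $\alpha_1$ is an integer.
\end{itemize}
\end{theorem}

For the last assertion, condition \eqref{new} cannot be weakened; see Remark~\ref{sharp}. The proof of Theorem~\ref{main} uses no outside results. Combining it with the divergence half of Theorem~LLW, as is done in \cite{LVW}, extends \cite[Theorem 1.2]{LVW} to digit sets satisfying \eqref{new}.

\begin{theorem}\label{law}
Let $b$ and $t$ be multiplicatively independent with the same prime divisors, and let $D$ contain $0$ or $b-1$. Assume \eqref{new} and \eqref{small}, and let $s\ge0$. Then $\Hs(W_t(\psi)\cap C)$ is zero or infinite according as $\sum_n\psi(n)^sb^{\alpha_1\gamma n}$ converges or diverges.
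\end{theorem}

For completeness we also prove the remaining theorem of that paper, \cite[Theorem~1.3]{LVW}, in which $t\ge2$ is arbitrary. Let $N_\delta(A)$ be the least number of sets of diameter at most $\delta$ needed to cover $A$.

\begin{theorem}\label{general}
Let $\emptyset\ne A\subseteq[0,1]$, $\psi:\N\to(0,\infty)$ and $s>0$. If $\sum_n\psi(n)^sN_{t^{-n}}(A)$ converges, then $\Hs(W_t(\psi)\cap A)=0$.
\end{theorem}

Let us compare the two proofs of Theorem~\ref{main}. Both count the fractions $p/t^n$ close to $C$ and finish with the standard covering argument. In \cite[Lemmas 3.2--3.4]{LVW}, these fractions are identified with endpoints of construction intervals of level about $\alpha_2n$. Left and right endpoints lead to two divisibility conditions on strings of digits, and an induction shows that the strings end in long constant blocks. A further argument, which splits $n$ modulo the denominator of $\alpha_1$, treats the case $\alpha_1n\notin\Z$.

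We show instead that the fractions lie in $C$ itself. As $C$ is invariant under multiplication by $b$ modulo one, it then suffices to look at a single point of the orbit, the last one that is not an integer. This replaces the analysis of digit strings, and it makes no difference whether $\alpha_1n$ is an integer.

The ingredients have precedents. The fact that a ternary rational very close to the middle-third set belongs to it is noted in \cite[\S1.1]{LVW}; see also \cite[Lemma 3.2]{LLW} for general digit sets. Excluding a rational from an invariant set by following its orbit is a familiar device, used for instance in \cite{LLW0} for denominators with a prime factor not dividing $b$. The obstruction that we find at the end of the orbit corresponds to the one-digit case of \cite[Lemma 3.3]{LVW}.

\subsubsection{An example: the meaning of condition \eqref{new}}

Take $b=6$ and $t=12$, the example considered in \cite{LVW}. Here $\alpha_1=1$, $b_*=3$ and $c=2$, so \eqref{new} says that $1/2\notin C$. Let $r=p/12^n$ be a point of $C$. Then $6^nr=p/2^n$. If this is not an integer, each further multiplication by $6$ halves its reduced denominator, until we arrive at $1/2$ modulo one. By invariance, $1/2\in C$. So under \eqref{new} we must have $r\in6^{-n}\Z$, which leaves at most $2(\#D)^n$ possibilities for $r$.

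In this example \eqref{old} means that $D\subseteq\{0,1,4,5\}$. Since $1/2=0.3000\ldots=0.2555\ldots$ in base $6$, condition \eqref{new} also admits $D=\{0,1,2,4\}$ and $D=\{1,3,4,5\}$.

\section{Preliminaries: three standard facts}

\begin{itemize}
\item \emph{Shifting digits.} For $m\ge1$, let $L_m$ be the set of the $(\#D)^m$ integers $\sum_{i=1}^md_ib^{m-i}$ with all $d_i\in D$. Separating the first $m$ digits of an expansion from the rest gives
\begin{equation}\label{shift}
b^mC=L_m+C.
\end{equation}

\item \emph{Divisibility.} If $b$ and $t$ have the same prime divisors and $m\ge\alpha_2n$, then $nv_q(t)\le mv_q(b)$ for every prime $q$. Thus
\begin{equation}\label{div}
t^{-n}\Z\subseteq b^{-m}\Z\qquad\text{for all integers }m\ge\alpha_2n.
\end{equation}

\item \emph{Covering.} Let $\psi(n)\to0$ and let $R_1,R_2,\ldots$ be finite subsets of $\mathbb R$. Suppose that every point $x$ of a set $E$ satisfies $\dist(x,R_n)<\psi(n)$ for infinitely many $n$. Then
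\begin{equation}\label{cover}
\sum_{n=1}^\infty\#R_n\,\psi(n)^s<\infty\quad\Longrightarrow\quad\Hs(E)=0.
\end{equation}
Indeed, the intervals $(r-\psi(n),r+\psi(n))$ with $r\in R_n$ and $n\ge n_0$ cover $E$. As $n_0\to\infty$, their greatest length and the sum of the $s$-th powers of their lengths both tend to zero.
\end{itemize}

\section{Proofs of the theorems}

Theorem~\ref{main} rests on two statements about rational points.

\begin{proposition}\label{key}
\leavevmode
\begin{itemize}
\item[(i)] Let $m\ge1$ and $r\in b^{-m}\Z$, and suppose that $|x-r|<b^{-m-1}$ for some $x\in C$. Then $D$ contains $0$ or $b-1$, and $r\in C$.
\item[(ii)] Let $b$ and $t$ have the same prime divisors and assume \eqref{new}. Then, for every $n\in\N$,
\[
C\cap t^{-n}\Z\subseteq b^{-\lceil\alpha_1n\rceil}\Z.
\]
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition \ref{key} (i)}

By \eqref{shift}, $b^mx=a+y$ with $a\in L_m$ and $y\in C$. The integer $e:=b^mr-a$ satisfies $|y-e|<1/b$. So either $e=0$ and the first digit of $y$ is $0$, or $e=1$ and the first digit of $y$ is $b-1$. This digit belongs to $D$, and repeating it forever gives an expansion of $e$. Hence $e\in C$, and $b^mr=a+e\in b^mC$ by \eqref{shift}. \qed

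\subsection{Proof of Proposition \ref{key} (ii)}

Let $r\in C\cap t^{-n}\Z$ and suppose that $b^{\lceil\alpha_1n\rceil}r\notin\Z$. By \eqref{div} there is a largest integer $m$ with $b^mr\notin\Z$, and $m\ge\alpha_1n$. The reduced denominator of $b^mr$ divides $b$, by the maximality of $m$. It is also coprime to $b_*$, because for every prime $q\mid b_*$,
\[
v_q(b^m)\ge\alpha_1n\,v_q(b)=v_q(t^n).
\]
It therefore divides $c$, so the fractional part of $b^mr$ is $j/c$ for some $1\le j\le c-1$. By \eqref{shift} this fractional part lies in $C$, contrary to \eqref{new}. \qed

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Put $R_n:=C\cap t^{-n}\Z$, and let $x\in W_t(\psi)\cap C$. For infinitely many $n$ there is an $r\in t^{-n}\Z$ with $|x-r|<\psi(n)\le b^{-\lceil\alpha_2n\rceil-1}$. By \eqref{div}, Proposition~\ref{key}~(i) applies with $m=\lceil\alpha_2n\rceil$. It shows that $D$ contains $0$ or $b-1$, which proves part~(i). It also shows that $r\in C$, so that
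\begin{equation}\label{near}
\dist(x,R_n)<\psi(n)\quad\text{for infinitely many }n.
\end{equation}

Now assume \eqref{new} and write $k=\lceil\alpha_1n\rceil$. By Proposition~\ref{key}~(ii) and \eqref{shift},
\[
b^kR_n\subseteq\Z\cap(L_k+C)\subseteq L_k+\{0,1\}.
\]
Hence $\#R_n\le2(\#D)^k\le2\,\#D\cdot b^{\alpha_1\gamma n}$, and the measure statement follows from \eqref{near} and \eqref{cover}.

Finally, if $\alpha_1$ is an integer then $k=\alpha_1n$ and $b^{\alpha_1}\mid t$, so $R_n\subseteq b^{-\alpha_1n}\Z\subseteq t^{-n}\Z$. The first inclusion and \eqref{near} give $W_t(\psi)\cap C\subseteq W_{b^{\alpha_1}}(\psi)$. The second gives $W_{b^{\alpha_1}}(\psi)\subseteq W_t(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
The convergence case is part of Theorem~\ref{main}. If the series diverges, then \eqref{small} forces $s\le\alpha_1\gamma/\alpha_2<\gamma$, and Theorem~LLW gives $\Hs(W_t(\psi)\cap C)=\Hs(C)=\infty$.
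\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Round each point of $A$ to a nearest point of $t^{-n}\Z$, and let $R_n$ now denote the resulting set. A set of diameter at most $t^{-n}$ produces at most three points, so $\#R_n\le3N_{t^{-n}}(A)$. Also, $\dist(x,R_n)=\dist(x,t^{-n}\Z)$ for every $x\in A$. Convergence of the series implies that $\psi(n)\to0$, so \eqref{cover} applies to $E=W_t(\psi)\cap A$.
\end{proof}

\begin{remark}\label{sharp}
Let $\alpha_1$ be an integer. If \eqref{new} fails, then the equality of sets in Theorem~\ref{main} fails for some $\psi$ satisfying \eqref{small}. To see this, let $y=j/c\in C$ with $1\le j\le c-1$. Concatenate initial blocks of the expansion of $y$ with digits in $D$, taking their lengths to be rapidly increasing multiples of $\alpha_1$. This gives a point $x\in C$ such that
\[
\dist(b^{\alpha_1n}x,\,y+\Z)<b^{-\lceil\alpha_2n\rceil-1}\quad\text{for infinitely many }n.
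\]
The first two digits of $y$ differ, so the expansion of $x$ is not eventually constant. Thus
\[
\psi(n):=\min\big\{b^{-\lceil\alpha_2n\rceil-1},\ \dist(x,b^{-\alpha_1n}\Z)\big\}
\]
is positive, and by its definition $x\notin W_{b^{\alpha_1}}(\psi)$. Since $y\notin\Z$, for all large $n$ as above the set $b^{-\alpha_1n}(y+\Z)$ is strictly closer to $x$ than $b^{-\alpha_1n}\Z$ is, and so its distance from $x$ is less than $\psi(n)$. This set is contained in $t^{-n}\Z$, because $cb^{\alpha_1n}\mid t^n$ for large $n$. Therefore $x\in W_t(\psi)$.
\end{remark}

\end{document}
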